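\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vH}{\mathbf{H}_{\vr_0}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\int_0^t\!\!\int}
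\newcommand{\dd}{\,\mathrm{d}}

\title{A spectral criterion for the inviscid anelastic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes system with potential temperature in $\R^3$, for ill-prepared data, as the Mach number, the Froude number and the viscosity tend to zero. The adiabatic exponent is any $\gamma>1$, the viscosity is unrelated to the Mach number, and the gravitational potential need not decay. For asymptotically layered potentials, the velocity converges locally strongly to the anelastic flow if and only if the data are orthogonal to the eigenfunctions of the acoustic operator. This is so for all data if $|\nabla F|=o(1/|x|)$. For $\gamma\neq3$ it can fail if $|\nabla F|=O(1/|x|)$. If the eigenvalues form a bounded set, weak convergence holds for all data. A RAGE theorem in the supremum norm takes the place of Strichartz estimates.
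\end{abstract}

\section{Introduction}\label{i}

Convection inside a star is far slower than sound, while gravity makes the density vary substantially across the flow. Anelastic models, such as those used by Almgren et al.\ \cite{ABRZ} for Type Ia supernovae, retain the stratification and discard the sound. We ask exactly when this is legitimate at high Reynolds number.

The \emph{primitive system} for the density $\vr$, the velocity $\vu$ and the potential temperature $\Theta$ is
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\nabla p(\vr\Theta)&=\nu_\ep\Div\mathbb S(\nabla\vu)+\frac1{\ep^2}\vr\nabla F,\label{i2}\\
\partial_t(\vr\Theta)+\Div(\vr\Theta\vu)&=0\label{i3}
\end{align}
in $(0,T)\times\R^3$. Here $p(Z)=Z^\gamma$ and
\[
\mathbb S(\nabla\vu)=\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I+\lambda\Div\vu\,\mathbb I,\qquad\lambda\ge0 .
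\]
At infinity the fluid approaches the rest state $[\vr_0,0,1]$. We assume throughout that
\begin{equation}\label{i4}
F\in C^{1,\beta}(\R^3),\qquad \nabla p(\vr_0)=\vr_0\nabla F,\qquad\inf\vr_0>0
\end{equation}
for some $0<\beta\le\frac12$. H\"older norms are global, so $F$ and $\nabla F$ are bounded and $\vr_0\in C^{1,\beta}(\R^3)$. The data are \emph{ill-prepared}:
\begin{equation}\label{i5}
\begin{aligned}
\vr(0)&=\vr_0+\ep\vr^{(1)}_{0,\ep},&&\vr^{(1)}_{0,\ep}\to\vr^{(1)}_0\text{ in }L^2,\quad \ep\|\vr^{(1)}_{0,\ep}\|_{L^\infty}\to0,\\
\vu(0)&=\vu_{0,\ep},&&\vu_{0,\ep}\to\vv_0\text{ in }L^2,\\
\Theta(0)&=1+\ep^2\Theta^{(2)}_{0,\ep},&&\Theta^{(2)}_{0,\ep}\to\Theta^{(2)}_0\text{ in }L^1,\quad\|\Theta^{(2)}_{0,\ep}\|_{L^\infty}\le M.
\end{aligned}
\end{equation}
The \emph{target system} for $\ep\to0$, $\nu_\ep\to0$ is
\begin{equation}\label{i6}
\Div(\vr_0\vV)=0,\qquad\partial_t\vV+\vV\cdot\nabla\vV+\nabla\Pi=-\T\nabla F,\qquad\partial_t\T+\vV\cdot\nabla\T=0 .
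\end{equation}

The closest earlier result is due to Donatelli and Feireisl \cite{DF}. They justify \eqref{i6} when
\begin{equation}\label{i7}
\gamma>\tfrac32,\quad\nu_\ep=\ep^\alpha\ \text{with}\ 0<\alpha<\tfrac43,\quad 0<F\approx\frac1{|x|}\ \text{at infinity},\quad|x|^2|\nabla F|+|x|^3|\nabla^2F|\le c .
\end{equation}
Their proof uses frequency localized Strichartz estimates, as does that of Feireisl, Jin and Novotn\'y \cite{FJN} for compactly supported $F$. Estimates of this type also underlie the inviscid limits of Feireisl and Tang \cite{FT} for the isentropic Euler system and of Chaudhuri et al.\ \cite{CFLZ} for degenerate viscosity.

At fixed positive viscosity, local decay of sound is enough, and the RAGE theorem provides it; see Feireisl \cite{F11} and Feireisl et al.\ \cite{FKNZ}. In bounded domains one can do without decay altogether; see Masmoudi \cite{M07} and Ou and Wang \cite{OW}. For the inviscid limit, on the other hand, Donatelli, Feireisl and Novotn\'y \cite{DFN} noted in a related problem that the mere absence of eigenvalues did not appear to suffice.

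We show that it does suffice for a large class of potentials, and that it is necessary if strong convergence is to hold for all data. The class contains every $F$ in \eqref{i4} with $\nabla F\to0$ at infinity, at any rate, as well as every radial and every plane stratified $F$. We allow all $\gamma>1$ and all $\nu_\ep\to0$, including $\nu_\ep=0$. The argument has three parts.
\begin{itemize}
\item In suitable variables, both the energy and the non-singular momentum flux are exactly quadratic. Pressure estimates are then unnecessary, which removes the restrictions on $\gamma$ and $\alpha$ in \eqref{i7}. This is the elementary part.
\item Acoustic waves with continuous spectrum and bounded frequencies decay in time average in $W^{1,\infty}(\R^3)$, globally in space. They therefore carry their energy away without returning any of it to the flow. This is the main new ingredient.
\item Waves with point spectrum are trapped and destroy strong convergence. If their frequencies are bounded, they conserve their energy and leave the mean flow unaffected. Here we use the filtering method of Schochet \cite{Sch} and Masmoudi \cite{M01}.
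\end{itemize}

Section \ref{m} contains the definitions and the main results. Uniform bounds and a relative energy inequality are derived in Section \ref{r}. Section \ref{A} treats the linear acoustic equation, and Section \ref{C} completes the proof.

\section{Preliminaries, main results}\label{m}

Integrals without a domain are over $\R^3$. We set
\[
H(Z)=\frac{Z^\gamma}{\gamma-1},\qquad\mu=\frac1{H''(\vr_0)}=\frac{\vr_0}{p'(\vr_0)}=\frac{\vr_0^{2-\gamma}}\gamma .
\]
Thus $\nabla F=\nabla H'(\vr_0)=\mu^{-1}\nabla\vr_0$.

\subsection{Dissipative solutions of the primitive system}

We use only part of the definition in \cite{DF}. A \emph{dissipative solution} is a triple with $\vr\ge0$, $0\le\Theta\in L^\infty$,
\[
\vr,\ (\vr\Theta)^\gamma\in L^\infty(0,T;L^1_{\rm loc}),\qquad\vr|\vu|^2\in L^\infty(0,T;L^1),
\]
and $\vu\in L^2(0,T;W^{1,2}_{\rm loc})$ if $\nu_\ep>0$, which has the following properties. Equation \eqref{i2} and the equations
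\begin{equation}\label{m1}
\partial_t(\vr G(\Theta))+\Div(\vr G(\Theta)\vu)=0,\qquad G\in C(\R),
\end{equation}
hold weakly, with the data \eqref{i5}. Moreover, for a.a.\ $t$,
\begin{equation}\label{m2}
\left[\int\frac12\vr|\vu|^2+\frac{H(\vr\Theta)-H'(\vr_0)(\vr-\vr_0)-H(\vr_0)}{\ep^2}\right]_0^t+\nu_\ep\II\mathbb S(\nabla\vu):\nabla\vu\le0 .
\end{equation}
We put $\Theta=1$ where $\vr=0$.

\subsection{Strong solutions of the target problem}

Let $\mathcal L$ be the class of Lipschitz functions on $[0,T]\times\R^3$ which, with their first derivatives, belong to $L^\infty(0,T;L^2\cap L^\infty)$. A solution of \eqref{i6} is \emph{strong} if $\vV,\T\in\mathcal L$. Then $\nabla\Pi\in L^\infty(0,T;L^2)$.

Let $\mathcal G$ be the space of gradient fields in $L^2$, which is the closure of $\nabla C_c^\infty$. We write $\vH$ for the orthogonal projection of $L^2(\vr_0\dd x)$ onto $\mathcal G^\perp=\{\Div(\vr_0\vv)=0\}$.

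As in \cite{DF}, the existence of solutions to both systems is a hypothesis. See \cite{MMM} for the primitive system on bounded domains and \cite{Oli} for the anelastic Euler system.

\subsection{Main results}

The acoustic operator
\[
\A\psi=-\mu^{-1}\Div(\vr_0\nabla\psi),\qquad D(\A)=W^{2,2}(\R^3),
\]
is self-adjoint, non-negative and injective on $L^2(\mu\dd x)$. Let $[s_\ep,\nabla\Phi_\ep]$ be the linear wave generated by the data:
\begin{gather*}
\ep\partial_ts_\ep+\Div(\vr_0\nabla\Phi_\ep)=0,\qquad\ep\partial_t\nabla\Phi_\ep+\nabla(s_\ep/\mu)=0,\\
s_\ep(0)=\vr^{(1)}_0,\qquad\nabla\Phi_\ep(0)=\vv_0-\vH[\vv_0].
\end{gather*}

\begin{Definition}
The potential $F$ is \emph{asymptotically layered} if every locally uniform limit of translates $F(\cdot+z_n)$, $|z_n|\to\infty$, is a function of $\mathbf e\cdot x$ alone. The unit vector $\mathbf e$ may depend on the limit.
\end{Definition}

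This holds if $\frac x{|x|}\times\nabla F\to0$ as $|x|\to\infty$: take for $\mathbf e$ a limit point of $z_n/|z_n|$. In particular it holds if $\nabla F\to0$, and if $F$ is radial. It also holds if $F=F(x_3)$.

\begin{Theorem}\label{T1}
Let $\gamma>1$ and $0\le\nu_\ep\to0$. Let $F$ satisfy \eqref{i4} and be asymptotically layered. Let $[\vr_\ep,\vu_\ep,\Theta_\ep]$ be dissipative solutions with the data \eqref{i5}. Let $[\vV,\Pi,\T]$ be a strong solution of \eqref{i6} on $[0,T]$ with $\vV(0)=\vH[\vv_0]$ and $\T(0)=\Theta^{(2)}_0$. Put
\[
\vv_\ep=\sqrt{\vr_\ep/\vr_0}\;\vu_\ep,\qquad\theta_\ep=\frac{\Theta_\ep-1}{\ep^2}.
\]
Then $\vr_\ep-\vr_0\to0$ in $L^\infty(0,T;L^2+L^\gamma)$, and the following hold.
\begin{enumerate}
\item[(i)] $\vv_\ep\to\vV$ in $L^2((0,T)\times K)$ for all compact $K\subset\R^3$ if and only if
\begin{equation}\label{N}
\int\vr^{(1)}_0\psi=\int\vr_0\vv_0\cdot\nabla\psi=0\quad\text{for every eigenfunction $\psi$ of $\A$.}
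\end{equation}
\item[(ii)] If \eqref{N} holds, then $\theta_\ep\to\T$ and $\vv_\ep-\nabla\Phi_\ep\to\vV$ in $L^\infty(0,T;L^2(\R^3))$.
\item[(iii)] If the set of eigenvalues of $\A$ is bounded, then, with or without \eqref{N}, $\theta_\ep\to\T$ and $\vH[\vv_\ep]\to\vV$ in $L^\infty(0,T;L^2(\R^3))$, and $\vv_\ep\to\vV$ weakly in $L^2((0,T)\times\R^3)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T2}
Let $\gamma>1$.
\begin{enumerate}
\item[(a)] Assume \eqref{i4}. The operator $\A$ has no eigenvalues if $F$ is independent of $x_1$, or if
\begin{equation}\label{m3}
\limsup_{|x|\to\infty}\frac{|x\cdot\nabla F|}{p'(\vr_0)}<\frac1{\max\{1,|\gamma-2|\}} .
\end{equation}
\item[(b)] Let $\gamma\ne3$ and $\overline\vr>0$. There is a smooth radial $F$, with static density $\vr_0\to\overline\vr$ at infinity, such that
\[
\frac{c^{-1}}{1+|x|}\le F\le\frac c{1+|x|},\qquad|\nabla F|+|\nabla^2F|\le\frac c{1+|x|},
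\]
and the set of eigenvalues of $\A$ is non-empty and bounded.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{Cor}
If $|x||\nabla F|\to0$ at infinity, or if $F=F(x_3)$, then all the convergences in Theorem \ref{T1} hold for all data \eqref{i5}. For $\gamma\ne3$, the condition $|x||\nabla F|\to0$ cannot be weakened to $|x||\nabla F|\le c$.
\end{Corollary}

For the last assertion, take $F$ from Theorem \ref{T2}(b) with an eigenfunction $\psi$. Choose $\vv_0=0$, $\Theta^{(2)}_0=0$, and $\vr^{(1)}_0\in C^\infty_c$ with $\int\vr^{(1)}_0\psi\ne0$. Then every family of dissipative solutions has $\vv_\ep\to0$ weakly, but not locally strongly.

\begin{Remark}
Corollary \ref{Cor} contains the main theorem of \cite{DF}, written in terms of $\T=\vr_0/\mathcal R$ as in Section 5 of that paper. The temperature convergence stated there has to be read as a statement about $\theta_\ep$, since $\Theta_\ep\to1$.
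\end{Remark}

\begin{Remark}
The layering hypothesis enters only through Proposition \ref{P1}, and it is not needed for the necessity of \eqref{N}. We do not know whether it can be dropped. We also leave open whether (iii) holds when the eigenvalues are unbounded, and whether (b) holds for $\gamma=3$.
\end{Remark}

\section{Uniform bounds, relative energy}\label{r}

From now on, $c$ is independent of $\ep$, and $o(1)$ denotes a function of time that tends to zero in $L^\infty(0,T)$.

\subsection{Energy variables}

Fix $\ep$, and let $G\ge0$ be such that $\vr_\ep G(\Theta_\ep)$ is integrable at $t=0$. Let $\chi_R=\chi(\cdot/R)$ be a standard cut-off, and let $n_R=\int\vr_\ep G(\Theta_\ep)\chi_R^2$. By \eqref{m1} and the Cauchy--Schwarz inequality,
\[
|n_R(t)-n_R(0)|\le c(\ep,G)R^{-1}\|n_R\|_{L^\infty(0,T)}^{1/2}.
\]
Letting $R\to\infty$ shows that $\int\vr_\ep G(\Theta_\ep)$ is conserved. Apply this with $G(\Theta_\ep)$ equal to $(|\theta_\ep|-M)_+$, $|\theta_\ep|$ and $\theta_\ep^2$. We obtain
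\begin{equation}\label{r1}
|\theta_\ep|\le M,\qquad\int\vr_\ep|\theta_\ep|\le c,\qquad\Big[\int\vr_\ep\theta_\ep^2\Big]_0^t=0 .
\end{equation}
The test function $\chi_RH'(\vr_0)$ now gives $[\int H'(\vr_0)\vr_\ep\theta_\ep]_0^t=\II\vr_\ep\theta_\ep\vu_\ep\cdot\nabla F$.

Let $Z_\ep=\vr_\ep\Theta_\ep$ and $H(Z|r)=H(Z)-H'(r)(Z-r)-H(r)$. Define
\[
\sigma_\ep=\frac{\operatorname{sgn}(Z_\ep-\vr_0)}\ep\sqrt{\frac{2H(Z_\ep|\vr_0)}\mu},\qquad\vt_\ep=\sqrt{\frac{\vr_\ep}{\vr_0}}\,\theta_\ep,\qquad U_\ep=(\sigma_\ep,\vv_\ep).
\]
We regard $U_\ep(t)$ as an element of the real Hilbert space
\[
X=L^2(\mu\dd x)\times L^2(\vr_0\dd x;\R^3),
\]
with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. By \eqref{i5},
\[
U_\ep(0)\to U_0=(\vr^{(1)}_0/\mu,\vv_0)\ \text{in }X,\qquad\vt_\ep(0)\to\Theta^{(2)}_0\ \text{in }L^2 .
\]
Since $Z_\ep-\vr_\ep=\ep^2\vr_\ep\theta_\ep$, inequality \eqref{m2} becomes
\begin{equation}\label{r2}
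\Big[\tfrac12\|U_\ep\|^2\Big]_0^t+\nu_\ep\II\mathbb S(\nabla\vu_\ep):\nabla\vu_\ep\le-\II\vr_0\vt_\ep\nabla F\cdot\vv_\ep .
\end{equation}
Gronwall's lemma and the inequality $|\mathbb S|^2\le c\,\mathbb S:\nabla\vu_\ep$ yield
\begin{equation}\label{r3}
\|U_\ep(t)\|\le c,\qquad\nu_\ep\|\mathbb S(\nabla\vu_\ep)\|_{L^2((0,T)\times\R^3)}\le c\sqrt{\nu_\ep}.
\end{equation}

For $Z\ge0$ and $r$ in a compact subset of $(0,\infty)$,
\[
(\sqrt Z-\sqrt r)^2+\Big|Z-r-\operatorname{sgn}(Z-r)\sqrt{2H(Z|r)/H''(r)}\Big|\le cH(Z|r).
\]
This follows from Taylor's formula near $Z=r$, and from $H(Z|r)\ge c^{-1}(1+Z^\gamma)$ away from it. Put $q_\ep=(Z_\ep-\vr_0)/\ep$. Using also $|\sqrt{Z_\ep}-\sqrt{\vr_\ep}|\le\ep^2\sqrt{\vr_\ep}|\theta_\ep|$, we get, for $t=0$ and for a.a.\ $t$,
\begin{equation}\label{r4}
\|\sqrt{\vr_\ep}-\sqrt{\vr_0}\|_{L^2}+\|q_\ep-\mu\sigma_\ep\|_{L^1}+\|\vr_\ep\vu_\ep-\vr_0\vv_\ep\|_{L^1}+\|\vr_\ep\theta_\ep-\vr_0\vt_\ep\|_{L^1}\le c\ep .
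\end{equation}
In particular,
\begin{equation}\label{r5}
\|\vt_\ep\|_{L^1\cap L^2}\le c,\qquad\|\theta_\ep-\vt_\ep\|_{L^2}\le c\ep .
\end{equation}
Finally, $|\vr_\ep-\vr_0|\le c|Z_\ep-\vr_0|+c\ep^2|\theta_\ep|$ and $\min\{|Z-r|^2,|Z-r|^\gamma\}\le cH(Z|r)$. This proves the convergence of the density in Theorem \ref{T1}.

\subsection{Balance laws}

For $\Psi=(\zeta,\vy)$ set
\begin{gather*}
L\Psi=-\big(\mu^{-1}\Div(\vr_0\vy),\nabla\zeta\big),\qquad\Q(\Psi)=\vr_0\vy\otimes\vy+\frac{\gamma-1}2\mu\zeta^2\,\mathbb I,\\
N_\ep(t;\Psi)=\int\Q(U_\ep(t)):\nabla\vy-\vr_0\vt_\ep(t)\nabla F\cdot\vy .
\end{gather*}
By \eqref{r3} and \eqref{r5},
\begin{equation}\label{r6}
|N_\ep(t;\Psi)|\le c\|\Psi\|_{W^{1,\infty}} .
\end{equation}

\begin{Lemma}
Let $\Psi,\phi\in\mathcal L$, $\dot\Psi=\partial_t\Psi-\ep^{-1}L\Psi$, and $\mathbf g\in L^2(0,T;\mathcal G)$. For a.a.\ $t$,
\begin{align}
\big[\la U_\ep,\Psi\ra\big]_0^t&=\int_0^t\Big(\la U_\ep,\dot\Psi\ra+N_\ep(s;\Psi)\Big)\dd s+O(\ep+\sqrt{\nu_\ep}),\label{r7}\\
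\Big[\int\vr_0\vt_\ep\phi\Big]_0^t&=\II\vr_0\vt_\ep(\partial_t\phi+\vv_\ep\cdot\nabla\phi)+o(1),\label{r8}\\
\II\vr_0\vv_\ep\cdot\mathbf g&=o(1).\label{r9}
\end{align}
The constant in \eqref{r7} is at most $c$ times the norm of $(\Psi,\nabla\Psi,\dot\Psi)$ in $L^\infty(0,T;L^2\cap L^\infty)$.
\end{Lemma}

\begin{proof}
We have $p(Z_\ep)=p(\vr_0)+\ep p'(\vr_0)q_\ep+\ep^2\frac{\gamma-1}2\mu\sigma_\ep^2$ and $p'(\vr_0)\Div\vy+\nabla F\cdot\vy=\mu^{-1}\Div(\vr_0\vy)$. Hence \eqref{i3} and \eqref{i2} read
\begin{align*}
\Big[\int q_\ep\zeta\Big]_0^t&=\II q_\ep\partial_t\zeta+\frac1\ep\vr_\ep\vu_\ep\cdot\nabla\zeta+\ep\vr_0\vt_\ep\vv_\ep\cdot\nabla\zeta,\\
\Big[\int\vr_\ep\vu_\ep\cdot\vy\Big]_0^t&=\II\vr_\ep\vu_\ep\cdot\partial_t\vy+\frac{q_\ep}{\ep\mu}\Div(\vr_0\vy)+\big(\Q(U_\ep)-\nu_\ep\mathbb S\big):\nabla\vy-\vr_\ep\theta_\ep\nabla F\cdot\vy .
\end{align*}
All coefficients lie in $L^2(0,T;L^1+L^2)$, so test functions in $\mathcal L$ are admissible by truncation and mollification. Add the two identities. The terms of order $1/\ep$ combine with the time derivatives into $\dot\Psi$, and then \eqref{r3}, \eqref{r4} give \eqref{r7}.

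Relation \eqref{r8} follows from \eqref{m1} and \eqref{r4}. The first identity above, multiplied by $\ep$, gives \eqref{r9} for $\mathbf g=\nabla\zeta$ with $\zeta$ smooth and compactly supported. The general case follows by density.
\end{proof}

\subsection{Relative energy inequality}

Put $\overline U=(0,\vV)$, so that $L\overline U=0$. The following is a version of the relative energy inequality of \cite{FKNZ,DF} in which no acoustic wave enters the test functions.

\begin{Lemma}
For a.a.\ $t$,
\begin{multline}\label{r10}
\Big[\tfrac12\|U_\ep-\overline U\|^2+\tfrac12\int\vr_0|\vt_\ep-\T|^2\Big]_0^t\\
\le-\II\Big(\Q(U_\ep-\overline U):\nabla\vV+\vr_0(\vt_\ep-\T)\nabla(F+\T)\cdot(\vv_\ep-\vV)\Big)+o(1).
\end{multline}
\end{Lemma}

\begin{proof}
Combine \eqref{r2}, relation \eqref{r7} with $\Psi=\overline U$, and $[\frac12\|\overline U\|^2]_0^t=-\II\vr_0\T\nabla F\cdot\vV$. Substituting $\partial_t\vV$ from \eqref{i6}, we find
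\begin{multline*}
\Big[\tfrac12\|U_\ep-\overline U\|^2\Big]_0^t\le-\II\Big(\Q(U_\ep-\overline U):\nabla\vV+\vr_0(\vt_\ep-\T)\nabla F\cdot(\vv_\ep-\vV)\Big)\\
+\II\vr_0(\vv_\ep-\vV)\cdot\nabla\big(\Pi-\tfrac12|\vV|^2\big)+o(1).
\end{multline*}
Both $\int\vr_0\vt_\ep^2$ and $\int\vr_0\T^2$ are conserved. Thus \eqref{r8} with $\phi=\T$ gives
\[
\Big[\tfrac12\int\vr_0|\vt_\ep-\T|^2\Big]_0^t=-\II\vr_0(\vv_\ep-\vV)\cdot\Big((\vt_\ep-\T)\nabla\T+\tfrac12\nabla\T^2\Big)+o(1).
\]
Add the two relations. The gradient terms are $o(1)$ by \eqref{r9} and $\Div(\vr_0\vV)=0$.
\end{proof}

\section{Acoustic waves}\label{A}

\subsection{The acoustic group}

On its maximal domain, $L$ is skew-adjoint in $X$. Its kernel is $X_0=\{(0,\vy):\Div(\vr_0\vy)=0\}$. The operator $J=\nabla\A^{-1/2}$ extends to an isometry of $L^2(\mu\dd x)$ onto $\mathcal G\subset L^2(\vr_0\dd x)$. The map
\[
f\mapsto(\operatorname{Im}f,\,J\operatorname{Re}f)
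\]
identifies complex $L^2(\mu\dd x)$ with $X_0^\perp$, and $e^{i\tau\sqrt\A}$ with $e^{\tau L}$.

Let $X_p$, $X_c$ and $X^\Lambda$ be the images of the pure point subspace of $\A$, its continuous subspace, and its spectral subspace for $[0,\Lambda]$. These spaces are invariant under the group, and $X=X_0\oplus X_p\oplus X_c$. We decompose
\begin{equation}\label{A1}
U_0=\overline U(0)+B_0+W_0,\qquad B_0\in X_p,\quad W_0\in X_c .
\end{equation}
Condition \eqref{N} says exactly that $B_0=0$.

\begin{Lemma}\label{L1}
If $f$ has spectral support in $[0,\Lambda]$ and $\Psi\in X^\Lambda$, then
\[
\|f\|_{W^{2,2}}+\|f\|_{C^{2,\beta}}\le c(\Lambda)\|f\|_{L^2},\qquad\|\Psi\|_{W^{1,2}}+\|\Psi\|_{W^{1,\infty}}\le c(\Lambda)\|\Psi\| .
\]
\end{Lemma}

\begin{proof}
Both $f$ and $\A f$ are controlled in $D(\A)=W^{2,2}\subset C^{0,\beta}$. The equation
\[
\Delta f+\nabla\log\vr_0\cdot\nabla f=-\A f/p'(\vr_0)
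\]
has coefficients in $C^{0,\beta}$. Interior Schauder estimates on unit balls \cite{GT} give the first bound.

For the second, we may assume by density that the spectral support avoids $0$. Let $\Phi=\A^{-1/2}\operatorname{Re}f$. Then $\|\Phi\|_{L^6}+\|\nabla\Phi\|_{L^2}+\|\A\Phi\|_{W^{2,2}}\le c(\Lambda)\|f\|_{L^2}$. The same equation, written for $\Phi$, bounds $\nabla^2\Phi$ in $L^2$ and $\Phi$ in $C^{2,\beta}$.
\end{proof}

\subsection{Layered media}

\begin{Lemma}\label{L2}
Let $\tilde\vr$ be a Lipschitz function of $\mathbf e\cdot x$ with values in $[\inf\vr_0,\sup\vr_0]$, and let $\tilde\A$ be the associated acoustic operator. Let $g\in C^\infty_c$ be radial and $\Phi(\tau)=\cos(\tau\sqrt{\tilde\A})g$. For $S\ge8$,
\[
\frac1S\int_0^S\sup_{z\in\R^3}\|\Phi(\tau)\|^2_{L^2(B(z,1))}\dd\tau\le c_gS^{-1/3},
\]
where $c_g$ depends only on $g$, $\gamma$, $\inf\vr_0$ and $\sup\vr_0$.
\end{Lemma}

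\begin{proof}
Rotate the coordinates so that $\tilde\vr=\tilde\vr(x_3)$. The functions $\Phi$, $\partial_\tau\Phi$ and $\nabla\Phi$ are bounded in $L^2$ by $c_g$. We use a multiplier of Morawetz type, built on $b(x_1)=R\arctan(x_1/R)$ with $R\ge2$. Since the coefficients do not depend on $x_1$, integration by parts gives
\[
\frac{\rm d}{{\rm d}\tau}\int\tilde\mu\,\partial_\tau\Phi\,\big(b\,\partial_1\Phi+\tfrac12b'\Phi\big)=-\int\tilde\vr\,b'|\partial_1\Phi|^2+\frac14\int\tilde\vr\,b'''\Phi^2 .
\]
We have $0<b'\le1$ and $|b^{(k)}|\le cR^{1-k}$ for $0\le k\le3$. Therefore
\begin{equation}\label{A2}
\frac1S\int_0^S\!\!\int b'|\partial_1\Phi|^2\le c_g\Big(\frac RS+\frac1{R^2}\Big).
\end{equation}
Furthermore,
\[
\sup_{x_1}\,b'(x_1)\int_{\R^2}\Phi^2\dd x_2\dd x_3\le\int|\partial_1(b'\Phi^2)|\le c_g\Big(\frac1R+\|\sqrt{b'}\,\partial_1\Phi\|_{L^2}\Big).
\]
If $|z_1|\le R$, then $b'\ge\frac15$ on $B(z,1)$. So the right-hand side, with a larger constant, bounds $\|\Phi\|^2_{L^2(B(z,1))}$.

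If $|z_1|>R$, we use that $\Phi$ is invariant under rotations about the $x_3$-axis. The ball $B(z,1)$ has at least $R/c$ disjoint rotated copies, whence $\|\Phi\|^2_{L^2(B(z,1))}\le c_g/R$. The lemma follows from \eqref{A2} with $R=S^{1/3}$.
\end{proof}

\subsection{A RAGE theorem in the supremum norm}

Wiener's theorem controls the wave on compact sets. Far away we compare with the limit media, an idea familiar from the study of essential spectra \cite{LS}. A $TT^*$ argument on time windows of fixed length joins the two.

\begin{Proposition}\label{P1}
Let $F$ be asymptotically layered. For every $\Lambda>0$ and every $\Psi\in X_c\cap X^\Lambda$,
\[
\int_{-T}^T\|e^{tL/\ep}\Psi\|_{W^{1,\infty}(\R^3)}\dd t\to0\quad\text{as }\ep\to0 .
\]
\end{Proposition}

\begin{proof}
Let $f$ belong to the continuous subspace of $\A$ and have bounded spectral support. Write $f(\tau)=e^{i\tau\sqrt\A}f$, and let $(\cdot,\cdot)$ be the scalar product of $L^2(\mu\dd x)$. We first show that
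\begin{equation}\label{A3}
\lim_{\overline\tau\to\infty}\frac1{2\overline\tau}\int_{-\overline\tau}^{\overline\tau}\|f(\tau)\|_{L^\infty}\dd\tau=0 .
\end{equation}
Fix $0<\delta\le1$ and a radial $g\in C_c^\infty(B(0,\delta))$ with $g\ge0$ and $\int g=1$. Put $g_z=g(\cdot-z)$. By Lemma \ref{L1},
\begin{equation}\label{A4}
\|f(\tau)\|_{L^\infty}\le c\sup_z|(f(\tau),g_z)|+c\,\delta ,
\end{equation}
with $c$ independent of $\delta$ and $\tau$.

\emph{Step 1: the kernel at infinity.} Let $k(\tau,z)=\sup_{z'}|(\cos(\tau\sqrt\A)g_z,g_{z'})|$. We claim that for each $S\ge8$ there is $R_S$ with
\begin{equation}\label{A5}
\frac1S\int_0^Sk(\tau,z)\dd\tau\le c_gS^{-1/6}\qquad\text{for }|z|\ge R_S .
\end{equation}
Take any sequence $|z_n|\to\infty$. Along a subsequence, $\vr_0(\cdot+z_n)$ converges locally uniformly to some $\tilde\vr$ as in Lemma \ref{L2}. Consider the waves
\[
\Phi_n(\tau)=\big(\cos(\tau\sqrt\A)g_{z_n}\big)(\cdot+z_n).
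\]
They have bounded energy. By finite speed of propagation, they are supported in a fixed ball for $0\le\tau\le S$. Hence they are relatively compact in $C([0,S];L^2)$. Any limit is a finite energy solution of the wave equation for $\tilde\A$ with data $(g,0)$, so it equals $\cos(\tau\sqrt{\tilde\A})g$. Since $k(\tau,z_n)\le c_g\sup_{z'}\|\Phi_n(\tau)\|_{L^2(B(z',1))}$, Lemma \ref{L2} gives \eqref{A5}.

\emph{Step 2: the far region.} Let $I$ be any interval of length $S$. Let $z:I\to\{|z|\ge R_S\}$ and $\eta:I\to\{\pm1\}$ be measurable. Then
\begin{align*}
\Big\|\int_I\eta(\tau)e^{-i\tau\sqrt\A}g_{z(\tau)}\dd\tau\Big\|_{L^2(\mu\dd x)}^2
&=\int_I\!\int_I\eta(\tau)\eta(\tau')\big(\cos((\tau-\tau')\sqrt\A)g_{z(\tau')},g_{z(\tau)}\big)\dd\tau\dd\tau'\\
&\le2\int_I\int_0^Sk(s,z(\tau'))\dd s\dd\tau'\le c_gS^{2-1/6}.
\end{align*}
Pair the vector on the left with $f$ and take the real part. Choose $z(\tau)$, from a countable dense set, so that it nearly maximizes $|\operatorname{Re}(f(\tau),g_z)|$, and let $\eta(\tau)$ be the corresponding sign. Doing the same for $if$, we obtain
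\begin{equation}\label{A6}
\frac1S\int_I\sup_{|z|\ge R_S}|(f(\tau),g_z)|\dd\tau\le c_g\|f\|_{L^2}S^{-1/12},
\end{equation}
uniformly in the position of $I$.

\emph{Step 3: the near region.} For fixed $z$, the function $(f(\tau),g_z)$ is the Fourier transform of a finite complex measure without atoms. By Wiener's theorem \cite{RS}, the mean of its squared modulus over $[-\overline\tau,\overline\tau]$ tends to zero. The set $\{g_z:|z|\le R_S\}$ is compact in $L^2$. Hence the mean of $\sup_{|z|\le R_S}|(f(\tau),g_z)|$ tends to zero as well.

Now cover $[-\overline\tau,\overline\tau]$ by consecutive intervals of length $S$, and use \eqref{A4} and \eqref{A6}. Letting $\overline\tau\to\infty$, then $S\to\infty$, and finally $\delta\to0$ proves \eqref{A3}.

Since $f(\tau)$ is bounded in $C^{2,\beta}$, interpolation gives \eqref{A3} with the norm of $W^{2,\infty}$. By Lemma \ref{L1}, it is enough to prove the proposition when $\Psi$ corresponds to an $f$ with spectral support away from $0$. It then follows by applying the result to $f$ and to $\A^{-1/2}f$.
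\end{proof}

\subsection{Absence of eigenvalues}

We prove Theorem \ref{T2}(a). Let $\A\psi=\omega^2\psi$, with $\psi\in W^{2,2}$ real and $\omega>0$.

If $F$ is independent of $x_1$, then \eqref{A2} holds for $\Phi=\cos(\omega\tau)\psi$, with a constant depending on $\psi$. Letting $S\to\infty$ and then $R\to\infty$ gives $\partial_1\psi=0$, so $\psi=0$.

Under \eqref{m3} we use a weighted form of Kato's method \cite{K}. For related results on acoustic operators see De Bi\`evre and Pravica \cite{DBP}. Put $r=|x|$ and
\[
\xi=r\partial_r\log\vr_0=\frac{x\cdot\nabla F}{p'(\vr_0)} .
\]
There is $\kappa>0$ such that $1\pm\xi\ge\kappa$ and $1+(2-\gamma)\xi\ge\kappa$ for $r\ge R$. Fix $\eta>0$ so small that $22\eta^2\vr_0\le\kappa^2\omega^2\mu$, and increase $R$ so that $R\ge1/\eta$. For $k>0$ define a bounded weight $\phi$ on $[R,\infty)$ by
\[
\phi(R)=0,\qquad\phi'(r)=\min\Big\{k,\Big(k-\eta\log\frac r{R+2}\Big)_+\Big\}.
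\]
Then $\phi'\ge0$ and $|r\phi''|\le\eta$.

Let $\chi(r)$ be smooth, equal to $0$ for $r\le R$ and to $1$ for $r\ge R+1$. Set $w=re^\phi\chi\psi$. Denote by $\nabla_S$ and $\Div_S$ the operators on the unit sphere. Then
\[
(\vr_0w_r)_r+r^{-2}\Div_S(\vr_0\nabla_Sw)+(\omega^2\mu+\vr_0\phi'^2)w=2\vr_0\phi'w_r+\vr_0\Big(\phi''+\frac{\xi\phi'}r+\frac\xi{r^2}\Big)w+h,
\]
where $h$ is supported in $R\le r\le R+1$ and $|h|\le ce^k$, with $c$ independent of $k$. Define
\[
E(r)=\int_{S^2}\vr_0w_r^2-r^{-2}\vr_0|\nabla_Sw|^2+(\omega^2\mu+\vr_0\phi'^2)w^2 .
\]
Differentiating and using the equation, we get
\begin{align*}
(rE)'=\int_{S^2}&\vr_0(1-\xi+4r\phi')w_r^2+\vr_0(1-\xi)r^{-2}|\nabla_Sw|^2+\omega^2\mu\big(1+(2-\gamma)\xi\big)w^2\\
&+\vr_0\big((1+\xi)\phi'^2+2r\phi'\phi''\big)w^2+2\vr_0\Big(r\phi''+\xi\phi'+\frac\xi r\Big)ww_r+2rhw_r .
\end{align*}
Recall that $|\xi|\le1$ and $1/r\le\eta$. The indefinite terms are absorbed by means of
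\begin{gather*}
2\phi'|ww_r|\le4r\phi'w_r^2+\eta\phi'w^2,\qquad 2r\phi'|\phi''|+\eta\phi'\le3\eta\phi'\le\kappa\phi'^2+\frac{3\eta^2}\kappa,\\
4\eta|ww_r|\le\frac\kappa2w_r^2+\frac{8\eta^2}\kappa w^2,\qquad2r|hw_r|\le\frac\kappa2\vr_0w_r^2+cr^2h^2 .
\end{gather*}
By the choice of $\eta$, this leaves
\[
(rE)'\ge\int_{S^2}\Big(\frac{\kappa\omega^2}2\mu w^2-cr^2h^2\Big).
\]
We have $E(R)=0$. Also $E\in L^1(R,\infty)$, because $\psi\in W^{1,2}$ and $\phi$ is bounded. So $rE\to0$ along a sequence $r\to\infty$. Integrating, and using $\phi\ge2k$ for $r\ge R+2$, we arrive at
\[
e^{4k}\int_{|x|>R+2}\psi^2\le ce^{2k}.
\]
As $k$ is arbitrary, $\psi=0$ for $|x|>R+2$. Finally, $|\Delta\psi|\le c(|\psi|+|\nabla\psi|)$. A $C^2$ solution of this inequality that vanishes on an open set vanishes identically \cite{Ar}. \qed

\subsection{A potential that traps sound}

We prove Theorem \ref{T2}(b). The example is of von Neumann--Wigner type \cite{NW}. It uses the classical device of coupling the coefficient to the Pr\"ufer angle, cf.\ \cite{AE}.

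For a radial density $\vr(r)$, put $a=\sqrt{p'(\vr)}$, $P=r^2\vr/a$ and $\kappa=(3-\gamma)/4\ne0$. The radial eigenvalue equation is $a(Pa\psi')'+\omega^2P\psi=0$. In the variables
\[
\psi=AP^{-1/2}\sin\varphi,\qquad a\psi'=\omega AP^{-1/2}\cos\varphi
\]
it becomes
\begin{equation}\label{A7}
\varphi'=\frac\omega a+\Big(\frac1r+\kappa\frac{\vr'}\vr\Big)\sin2\varphi,\qquad\frac{A'}A=-\Big(\frac1r+\kappa\frac{\vr'}\vr\Big)\cos2\varphi .
\end{equation}
For $r\le1$, take $\vr=1$ and $\psi=r^{-1}\sin(\omega r/\sqrt\gamma)$. For $r\ge1$, solve \eqref{A7} together with
\begin{equation}\label{A8}
\frac{\vr'}\vr=\chi(r)\Big(\frac{2\cos2\varphi}{\kappa r}-\frac1{r^2}\Big).
\end{equation}
Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$. The solution is smooth and global.

As long as $|\log\vr|\le2$, we have $1=\frac a\omega(\varphi'+O(1/r))$ and $(\chi a/r)'=O(r^{-2})$, uniformly in $\omega$. Integration by parts gives
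\begin{equation}\label{A9}
\int_{r_1}^{r_2}\frac{\chi\cos(j\varphi)}r\dd r=O\Big(\frac1{\omega r_1}\Big),\qquad j=2,4,\quad 1\le r_1\le r_2 .
\end{equation}
Fix $\omega$ large. Then \eqref{A8} and \eqref{A9} give $|\log\vr|\le1+O(1/\omega)<2$, so these bounds persist for all $r$. Moreover, $\vr$ has a limit $\vr_\infty$, and
\[
\log\frac{\vr(r)}{\vr_\infty}=\int_r^\infty\frac{\chi(s)}{s^2}\dd s+O\Big(\frac1{\omega r}\Big)\in\Big[\frac1{4r},\frac2r\Big]\qquad\text{for }r\ge1 .
\]
For $r\ge2$ we have $A'/A=-(1+\cos2\varphi+\cos4\varphi)/r+O(r^{-2})$. Thus $A=O(1/r)$ by \eqref{A9}. Hence $\psi$ and $\psi'$ are $O(r^{-2})$, and $\psi$ is an eigenfunction.

Set $\vr_0=\overline\vr\,\vr/\vr_\infty$, which only multiplies $\A$ by a constant, and $F=H'(\vr_0)-H'(\overline\vr)$. The stated bounds on $F$ follow from the last display and from \eqref{A7}, \eqref{A8}.

It remains to bound the eigenvalues. Let $\omega_1^2$ be one of them, and let $\psi_\ell(r)$ be a non-zero spherical harmonic component, of degree $\ell$, of an eigenfunction. Define $a$ and $P$ from $\vr_0$, and let $s=\int_0^r\dd r/a$. Then $z=P^{1/2}\psi_\ell$ belongs to $L^2(\dd s)$ and solves
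\[
-z_{ss}+Q_\ell z=\omega_1^2z,\qquad Q_\ell=P^{-1/2}(P^{1/2})_{ss}+\ell(\ell+1)a^2/r^2 .
\]
For $s\ge s_\ell$ we have $|Q_\ell|\le C/s$, with $C$ independent of $\ell$. The function $e=z_s^2+\omega_1^2z^2$ is positive and integrable at infinity, and $e_s\ge-Ce/(\omega_1s)$. This forces $\omega_1<C$. \qed

\section{Conclusion, proof of Theorem \ref{T1}}\label{C}

By Lemma \ref{L1}, the functions $e^{tL/\ep}\Psi$ with $\Psi\in X^\Lambda$ are admissible in \eqref{r7}. They satisfy $\dot\Psi=0$, and the error is at most $c(\Lambda)(\ep+\sqrt{\nu_\ep})\|\Psi\|$. By separability, one exceptional set of times serves for all of them.

\subsection{Step 1 -- necessity of the orthogonality condition}

Suppose that \eqref{N} fails for a real eigenfunction $\psi$ with eigenvalue $\omega^2$. Put $\Psi_1=(\psi,0)$ and $\Psi_2=(0,\omega^{-1}\nabla\psi)$. Then $L\Psi_1=-\omega\Psi_2$ and $L\Psi_2=\omega\Psi_1$. The function
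\[
z_\ep(t)=\la U_\ep(t),\Psi_1\ra+i\la U_\ep(t),\Psi_2\ra
\]
satisfies $z_\ep(0)\to z_0\neq0$. By \eqref{r6} and \eqref{r7} with the test functions $e^{tL/\ep}\Psi_j$,
\[
|e^{i\omega t/\ep}z_\ep(t)-z_0|\le ct+o(1).
\]
Consequently, for small $t_0>0$,
\[
\liminf_{\ep\to0}\int_0^{t_0}|\operatorname{Im}z_\ep|\dd t\ge\frac2\pi|z_0|t_0-ct_0^2>0 .
\]
On the other hand, $\operatorname{Im}z_\ep=\omega^{-1}\int\vr_0(\vv_\ep-\vV)\cdot\nabla\psi$, and $\vv_\ep$ is bounded in $L^\infty(0,T;L^2)$. Local strong convergence would therefore give $\operatorname{Im}z_\ep\to0$ in $L^1(0,T)$. So it fails, along every subsequence.

\subsection{Step 2 -- removing the radiated waves}

Let $W_\ep=e^{tL/\ep}W_0$, with $W_0$ from \eqref{A1}. Approximate $W_0$ in $X$ by elements of $X_c\cap X^\Lambda$ and apply Proposition \ref{P1}. This shows that
\begin{equation}\label{C1}
\int_0^T\!\!\int|W_\ep|\,|h_\ep|\to0\quad\text{whenever $h_\ep$ is bounded in $L^\infty(0,T;L^1\cap L^2)$.}
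\end{equation}

Next we claim that for every $\Psi\in X_c$,
\begin{equation}\label{C2}
\sup_{t'\in[0,T]}\big|\la U_\ep(t)-W_\ep(t),e^{(t-t')L/\ep}\Psi\ra\big|=o(1).
\end{equation}
By density we may assume that $\Psi\in X_c\cap X^\Lambda$. Use the test function $s\mapsto e^{(s-t')L/\ep}\Psi$ in \eqref{r7}. The integral of $N_\ep$ tends to zero, uniformly in $t$ and $t'$, by \eqref{r6} and Proposition \ref{P1}. The initial term is
\[
\la W_0,e^{-t'L/\ep}\Psi\ra+o(1)=\la W_\ep(t),e^{(t-t')L/\ep}\Psi\ra+o(1),
\]
which proves the claim.

Put $\tilde U_\ep=(\tilde\sigma_\ep,\tilde\vv_\ep)=U_\ep-\overline U-W_\ep$. Taking $\Psi=W_0$ and $t'=0$ in \eqref{C2}, and using $\overline U\perp W_\ep$, we obtain
\[
\|U_\ep-\overline U\|^2=\|\tilde U_\ep\|^2+\|W_0\|^2+o(1).
\]
At $t=0$, the left-hand side tends to $\|B_0\|^2+\|W_0\|^2$. Thus $\|W_0\|^2$ cancels in \eqref{r10}.

The terms containing $W_\ep$ on the right of \eqref{r10} vanish in the limit by \eqref{C1}. Indeed, $(|\tilde U_\ep|+|W_\ep|)|\nabla\vV|$ and $\vt_\ep-\T$ are bounded in $L^\infty(0,T;L^1\cap L^2)$. For $\T$ this holds because the flow of $\vV$ preserves $\vr_0\dd x$. We conclude that
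\begin{multline}\label{C3}
\tfrac12\|\tilde U_\ep(t)\|^2+\tfrac12\int\vr_0|\vt_\ep-\T|^2(t)\le\tfrac12\|B_0\|^2\\
-\II\Big(\Q(\tilde U_\ep):\nabla\vV+\vr_0(\vt_\ep-\T)\nabla(F+\T)\cdot\tilde\vv_\ep\Big)+o(1).
\end{multline}

\subsection{Step 3 -- proof of (i) and (ii)}

If \eqref{N} holds, then $B_0=0$ and $W_\ep=(s_\ep/\mu,\nabla\Phi_\ep)$. Gronwall's lemma applied to \eqref{C3} gives $\tilde U_\ep\to0$ and $\vt_\ep\to\T$ in $L^\infty(0,T;L^2)$. In view of \eqref{r5}, this is (ii).

By \eqref{C1} with $h_\ep=1_K|W_\ep|$, we have $\nabla\Phi_\ep\to0$ in $L^2((0,T)\times K)$. Together with Step 1, this proves (i).

\subsection{Step 4 -- the amplitude of the trapped waves}

From now on the eigenvalues are bounded, so $X_p\subset X^\Lambda$ for some $\Lambda$. The limit in (iii) is prescribed, so we may pass to subsequences freely. Define $B_\ep(t)\in X_p$ by
\[
\la B_\ep(t),\Psi\ra=\la B_0,\Psi\ra+\int_0^tN_\ep(s;e^{sL/\ep}\Psi)\dd s,\qquad\Psi\in X_p .
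\]
By \eqref{r6} and Lemma \ref{L1}, the functions $B_\ep$ are uniformly Lipschitz. By \eqref{r7},
\begin{equation}\label{C4}
\sup_{\Psi\in X_p,\ \|\Psi\|\le1}\big|\la U_\ep(t),e^{tL/\ep}\Psi\ra-\la B_\ep(t),\Psi\ra\big|=o(1).
\end{equation}
Along a subsequence, $B_\ep\to B$ in $C_{\rm weak}([0,T];X_p)$ and $\partial_tB_\ep\to\partial_tB$ weakly-$*$ in $L^\infty(0,T;X_p)$. The limit $B$ is Lipschitz. Put
\[
Y_\ep=(\zeta_\ep,\vy_\ep)=e^{tL/\ep}B(t),\qquad R_\ep=\tilde U_\ep-Y_\ep .
\]
The set $B([0,T])$ is compact, so \eqref{C4} yields $\la R_\ep,Y_\ep\ra=o(1)$. Also $\la\partial_tB_\ep,B\ra=N_\ep(t;Y_\ep)$. Hence
\begin{equation}\label{C5}
\|\tilde U_\ep\|^2=\|R_\ep\|^2+\|B\|^2+o(1),\qquad\Big[\tfrac12\|B\|^2\Big]_0^t=\int_0^tN_\ep(s;Y_\ep)\dd s+o(1).
\end{equation}

The space $X_p$ is an orthogonal sum of planes, and on each of them $e^{\tau L}$ is a rotation with non-zero frequency. The function $B$ is uniformly approximated by its projections on finitely many of these planes. With Lemma \ref{L1} and the Riemann--Lebesgue lemma, this has two consequences.
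\begin{itemize}
\item[(P1)] All $Y_\ep(t)$ lie in one compact subset of $W^{1,2}\cap W^{1,\infty}$.
\item[(P2)] $Y_\ep\to0$ and $\nabla Y_\ep\to0$ weakly in $L^2((0,T)\times\R^3)$.
\end{itemize}
We claim that, along a further subsequence, the following holds as well.
\begin{itemize}
\item[(P3)] For a.a.\ $t$, $\vt_\ep(t)\to\overline\vt(t)$ and $R_\ep(t)\to(0,\mathbf r(t))\in X_0$ weakly in $L^2$, for some $\overline\vt$ and $\mathbf r$.
\end{itemize}
The $X_c$-component of $R_\ep(t)$ tends weakly to zero by \eqref{C2} with $t'=t$. For $\Psi\in X_p$, \eqref{C4} gives
\[
\la R_\ep,\Psi\ra=\la B_\ep-B,e^{-tL/\ep}\Psi\ra+o(1)=o(1),
\]
because the orbit of $\Psi$ is relatively compact. Finally, the fields $\Psi=(0,\vr_0^{-1}\operatorname{curl}\boldsymbol\phi)$ with $\boldsymbol\phi\in C_c^\infty$ are dense in $X_0$. For such $\Psi$, and for $\phi\in C^\infty_c$, the functions $\la U_\ep,\Psi\ra$ and $\int\vr_0\vt_\ep\phi$ are uniformly Lipschitz in $t$ up to $o(1)$, by \eqref{r7} and \eqref{r8}. The Arzel\`a--Ascoli theorem and a diagonal argument complete the proof of (P3).

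\subsection{Step 5 -- two cancellations}

Since $\mu=\vr_0^{2-\gamma}/\gamma$, every vector field $\mathbf b$ satisfies
\[
\Div(\mu\mathbf b)=(\gamma-1)\mu\Div\mathbf b+(2-\gamma)\frac\mu{\vr_0}\Div(\vr_0\mathbf b).
\]
Let $Y=(\zeta,\vy)\in X^\Lambda$ solve $\partial_\tau Y=LY$. Thus $\mu\partial_\tau\zeta=-\Div(\vr_0\vy)$, $\partial_\tau\vy=-\nabla\zeta$, and $\nabla\vy$ is symmetric. With $\vV=\vV(t)$ held fixed, integration by parts gives
\begin{align*}
\int\mu\,\partial_\tau\zeta\,\vy\cdot\vV&=\int\vr_0\vy\otimes\vy:\nabla\vV,&\int\mu\zeta\,\partial_\tau\vy\cdot\vV&=\frac12\int\zeta^2\Div(\mu\vV),\\
\frac12\int\mu\,\partial_\tau\zeta\,|\vy|^2&=\int\vr_0\vy\otimes\vy:\nabla\vy,&\int\mu\zeta\,\partial_\tau\vy\cdot\vy&=\frac12\int\zeta^2\Div(\mu\vy).
\end{align*}
In the first identity we used $\int\vr_0\vV\cdot\nabla|\vy|^2=0$. It follows that
\[
\int\Q(Y):\nabla\vV=\frac{\rm d}{{\rm d}\tau}\int\mu\zeta\,\vy\cdot\vV,\qquad
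\int\Q(Y):\nabla\vy=\frac{\rm d}{{\rm d}\tau}\int\Big(\frac\mu2\zeta|\vy|^2+\frac{2-\gamma}6\frac{\mu^2}{\vr_0}\zeta^3\Big).
\]
The first formula expresses the familiar fact that the mean acoustic stress is absorbed by the pressure, cf.\ \cite{M07}.

Now $\ep\partial_tY_\ep=LY_\ep+O(\ep)$ in $X^\Lambda$, and $\partial_t\vV$ is bounded. Therefore
\begin{equation}\label{C6}
\II\Q(Y_\ep):\nabla\vV=O(\ep),\qquad\II\Q(Y_\ep):\nabla\vy_\ep=O(\ep).
\end{equation}

\subsection{Step 6 -- proof of (iii)}

Let $D_\ep=\frac12\|R_\ep\|^2+\frac12\int\vr_0|\vt_\ep-\T|^2$, and let $\Q(\cdot,\cdot)$ be the symmetric bilinear form associated with $\Q$.

Consider a space-time integral that is linear in $R_\ep$ or $\vt_\ep$, and whose other factors are $Y_\ep$, $\nabla Y_\ep$ or fixed functions. By (P1), (P3) and dominated convergence, we may replace $R_\ep$ by $(0,\mathbf r)$ and $\vt_\ep$ by $\overline\vt$, at the cost of $o(1)$. If the resulting integral is linear in $Y_\ep$, it is $o(1)$ by (P2).

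Insert $\tilde U_\ep=R_\ep+Y_\ep$ in \eqref{C3}. The preceding observation disposes of the terms linear in $Y_\ep$, and \eqref{C6} disposes of the quadratic one. With \eqref{C5}, we get
\begin{equation}\label{C7}
D_\ep(t)+\Big[\tfrac12\|B\|^2\Big]_0^t\le c\int_0^tD_\ep\dd s+o(1).
\end{equation}

Next insert $U_\ep=\overline U+R_\ep+Y_\ep+W_\ep$ in $\int_0^tN_\ep(s;Y_\ep)\dd s$.
\begin{itemize}
\item The terms containing $W_\ep$ are $o(1)$ by \eqref{C1}.
\item The buoyancy term and $\big(\Q(\overline U)+2\Q(\overline U,R_\ep)\big):\nabla\vy_\ep$ contribute $o(1)$ by the observation above.
\item The term $\Q(Y_\ep):\nabla\vy_\ep$ contributes $O(\ep)$ by \eqref{C6}.
\item Since $\nabla\vy_\ep$ is symmetric and $\Div(\vr_0(\vV+\mathbf r))=0$,
\[
\II2\Q(\overline U+R_\ep,Y_\ep):\nabla\vy_\ep=\II\vr_0(\vV+\mathbf r)\cdot\nabla|\vy_\ep|^2+o(1)=o(1).
\]
\end{itemize}
Only $\Q(R_\ep):\nabla\vy_\ep$ remains, and $\nabla\vy_\ep$ is uniformly bounded. Thus \eqref{C5} yields
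\begin{equation}\label{C8}
\Big|\Big[\tfrac12\|B\|^2\Big]_0^t\Big|\le c\int_0^tD_\ep\dd s+o(1).
\end{equation}
By \eqref{C7}, \eqref{C8} and Gronwall's lemma, $D_\ep=o(1)$. In particular, $\|B(t)\|=\|B_0\|$: the trapped waves keep their energy.

By \eqref{r5}, $\theta_\ep\to\T$ in $L^\infty(0,T;L^2)$. Since $(0,\vH[\vv_\ep]-\vV)$ is the $X_0$-component of $R_\ep$, we also have $\vH[\vv_\ep]\to\vV$ in $L^\infty(0,T;L^2)$. The gradient part of $\vv_\ep$ tends weakly to zero by \eqref{r9}. This proves (iii) and completes the proof of Theorem \ref{T1}. \qed

\end{document}
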